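\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumitem,array,hyperref}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\sclr}[2]{\langle #1,#2\rangle}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}

\title[Transcendence of survival series in pyramids]{Random walks inside a pyramid: transcendence of the survival series in dimension three and higher}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Random walks in cones; Survival probabilities; Orthant walks; Algebraic series; Differential transcendence; Monodromy}
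\subjclass{60G50, 05A15, 12H05, 31B05}

\begin{document}

\begin{abstract}
We study the generating function of the survival probabilities of a random walk in a pyramid (a convex polyhedral cone). Garbit and Raschel showed that it is not rational. We prove that, once the walk feels three independent facets, it is not algebraic, for almost every value of the drift. If moreover one dihedral angle, measured with the covariance of the walk, is an irrational multiple of $\pi$, and the corresponding wedge does not split off, then it satisfies no algebraic differential equation. The steps may be of any size and need not lie on a lattice. In particular, no non-singular lattice model in an orthant of dimension at least three has an algebraic complete generating function. For the octant, this proves the non-singular case of a conjecture of Bostan, Bousquet-M\'elou, Kauers and Melczer.
\end{abstract}

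\maketitle

\section{Introduction and main results}

\subsection*{A glimpse of the results}
Let $(S_n)_{n\geq0}$ be a random walk in $\RR^d$ whose increments $X_n$ have law $\mu$. Under $\PP^x$ it starts at a point $x$ of a cone $K$, and we set $\tau=\inf\{n\geq1: S_n\notin K\}$. This paper is about the nature of the \emph{survival series}
\begin{equation}
\label{eq:phi}
 \phi(z)=\sum_{n\geq0}\PP^x(\tau>n)z^n .
\end{equation}
A series is \emph{transcendental} if it satisfies no non-trivial polynomial equation $P(z,\phi)=0$. It is \emph{differentially transcendental} if it satisfies no non-trivial polynomial equation $P(z,\phi,\phi',\dots,\phi^{(r)})=0$; in that case it is not D-finite either.

Garbit and Raschel proved that \eqref{eq:phi} is not rational when the drift is outside the interior of the cone \cite{GR22}, and when it is inside a pyramid \cite{GR}. They mention algebraicity as a refinement of this question. Algebraic survival series do exist in dimensions one and two. We show that, generically, they stop there:
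\begin{equation*}
 \text{three independent facets}\quad\Longrightarrow\quad\text{$\phi$ is transcendental for almost every drift.}
\end{equation*}
This is Theorem~\ref{thm:alg}. Theorem~\ref{thm:dalg} gives differential transcendence under a condition on one angle.

The question comes from the classification of lattice walks begun in \cite{BM10}. For small steps in the quarter plane, the algebraic, D-finite and differentially algebraic models are known, see \cite{BM10,BK10,BRS14,BCHKP17,BBR21,DHRS18,DH21}. Much of that work rests on an elliptic curve or on a group of birational involutions, and neither is available for general steps. In the octant, Bostan, Bousquet-M\'elou, Kauers and Melczer found no algebraic three-dimensional model, and conjectured that the complete generating function of such a model is always transcendental \cite[Sec.~3]{BBKM16}. The criterion of \cite{BRS14}, based on the irrationality of an asymptotic exponent, is hard to apply there, because the exponent depends on a Dirichlet eigenvalue of a spherical triangle \cite{BPRT20,HJR}. Our arguments need no arithmetic information on this eigenvalue.

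\subsection*{Technical assumptions}
The drift will be varied by exponential changes of measure. For $\theta\in\RR^d$, put
\begin{equation*}
 L(\theta)=\EE e^{\sclr{\theta}{X_1}},\qquad \mu_\theta(dy)=\frac{e^{\sclr{\theta}{y}}}{L(\theta)}\mu(dy),\qquad m(\theta)=\int y\,\mu_\theta(dy).
\end{equation*}
We write $\phi_\theta$ for the series \eqref{eq:phi} of the walk with increment law $\mu_\theta$. Let $\cM$ be the interior of the convex hull of the support of $\mu$. If $L$ is finite everywhere and $\cM\neq\emptyset$, then $m$ is a diffeomorphism from $\RR^d$ onto $\cM$ \cite[Thm~9.2]{BN78}. Thus ``almost every $\theta$'' and ``almost every drift in $\cM$'' mean the same thing.

The following hypotheses are in force throughout. The first three are as in \cite{GR}.
\begin{enumerate}[label=(A\arabic*),ref=(A\arabic*)]
\item\label{A1}[Cone] $K$ is a \emph{pyramid}: its interior $K^o$ is non-empty, and $K=\bigcap_i\{\ell_i\geq0\}$ for a finite, irredundant family of linear forms $\ell_i$. Its facets are the sets $K_i=K\cap\{\ell_i=0\}$.
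\item\label{A2}[Exponential moments] $L$ is finite on $\RR^d$.
\item\label{A3}[Access to the interior] $\PP^0(\tau>k,S_k\in K^o)>0$ for some $k\geq1$.
\item\label{A4}[Three facets are felt] $K$ has a face $G$ of codimension $3$ whose relative interior meets $\cM$.
\end{enumerate}
The walk is \emph{non-singular} if $0\in\cM$, that is, if no closed half-space bounded by a linear hyperplane contains the support of $\mu$. For such a walk, \ref{A4} holds as soon as three of the forms $\ell_i$ are linearly independent.

For differential transcendence we need one more hypothesis. Choose $\theta_*$ with $m(\theta_*)$ in the relative interior of $G$, and let $r_{ij}$ be the correlation coefficient of $\ell_i(X_1)$ and $\ell_j(X_1)$ under $\mu_{\theta_*}$.
\begin{enumerate}[label=(A\arabic*),ref=(A\arabic*),start=5]
\item\label{A5}[Irrational angle] For some choice of $G$ and $\theta_*$, there are three distinct facets containing $G$, say $K_1,K_2,K_3$, such that $K_1\cap K_2$ has codimension $2$ and
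\begin{equation*}
 \arccos(-r_{12})\notin\pi\QQ,\qquad (r_{13},r_{23})\neq(0,0).
\end{equation*}
\end{enumerate}
The number $\arccos(-r_{12})$ is the dihedral angle between $K_1$ and $K_2$ once the covariance is normalized, as in \cite{BRS14,BPRT20,EHR25}. The second condition says that $K_3$ is not orthogonal to both $K_1$ and $K_2$.

\subsection*{Precise statements}
Call a subset of $\RR^d$ \emph{thin} if it lies in the union of the zero sets of countably many non-zero entire functions on $\CC^d$. A thin set is Lebesgue-null.

\begin{thm}
\label{thm:alg}
Assume \ref{A1}--\ref{A4} and let $x\in K$. For all $\theta$ outside a thin set, the survival series $\phi_\theta$ is transcendental.
\end{thm}

\begin{thm}
\label{thm:dalg}
Assume \ref{A1}--\ref{A5} and let $x\in K$. For all $\theta$ outside a thin set, the survival series $\phi_\theta$ is differentially transcendental.
\end{thm}

\begin{rem}
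Neither \ref{A4} nor \ref{A5} can be dropped. The planar models of Kreweras and Gessel have an algebraic $\phi_\theta$ for every $\theta$ \cite{BM10,BK10}. The simple walk in the octant satisfies \ref{A1}--\ref{A4} and is D-finite \cite{BBKM16}.
\end{rem}

\begin{rem}
Under \ref{A4}, the open set $\cM\cap K^o$ is non-empty, so the theorems cover almost every drift inside the pyramid, which is the setting of \cite{GR}. Unlike the non-rationality result of that paper, they say nothing about one prescribed drift. We do not know whether exceptional drifts exist under \ref{A4}.
\end{rem}

No exception remains for the complete generating function of a lattice model. Let $\cS\subset\ZZ^d$ be a finite set of steps with positive weights. Let $q(y;n)$ be the total weight of the walks of length $n$ from $0$ to $y$ that stay in $\ZZ_+^d$, and set
\begin{equation*}
 Q(x_1,\dots,x_d;t)=\sum_{y,n}q(y;n)\,x_1^{y_1}\cdots x_d^{y_d}\,t^n .
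\end{equation*}
As usual \cite{BBKM16}, we assume that every step is used by at least one such walk.

\begin{cor}
\label{cor:lattice}
Let $d\geq3$ and let $\cS$ be non-singular. Then $Q$ is transcendental over $\CC(x_1,\dots,x_d,t)$. If \ref{A5} holds, then $Q$ satisfies no non-trivial algebraic differential equation in $t$ over that field.
\end{cor}

Combined with the planar classification \cite{BM10,BK10,BRS14,BCHKP17}, this gives the full list of algebraic models among the unweighted non-singular small step models of all dimensions $d\geq2$. It consists of the three planar Kreweras models and Gessel's model.

Two cases are left open. Singular models in the octant, which the conjecture of \cite{BBKM16} also includes, do not satisfy \ref{A4}. Moreover, Theorem~\ref{thm:dalg} does not apply when all the angles are rational multiples of $\pi$. We expect its conclusion to hold whenever the reflections in the facets of the cone $C$ of Section~\ref{sec:sketch} generate an infinite irreducible group.

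The probabilistic input is the following result of Denisov and Wachtel, which we need in $\RR^3$ only. Let $C\subsetneq\RR^3$ be a closed convex cone with non-empty interior. Let $u$ be its \emph{r\'eduite}: the function that is positive and harmonic in $C^o$, zero elsewhere, continuous, and homogeneous of some degree $p>0$. It satisfies \cite[Lem.~5]{DW19}
\begin{equation}
\label{eq:ubound}
 u(y)\leq c\,|y|^{p-1}\operatorname{dist}(y,\partial C),\qquad y\in C.
\end{equation}

\begin{thm}[{\cite{DW15}; \cite[Thm~1, Cor.~2 and Sec.~3]{DW19}}]
\label{thm:DW}
Let $(Y_n)$ be a centered random walk in $\RR^3$ with identity covariance and finite moments of all orders, and let $T^o$ be its exit time from $C^o$. There is a function $V:C^o\to[0,\infty)$ such that:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $V(y)=\EE^y[V(Y_n);T^o>n]$ for all $n$;
\item $V(y)\leq c(1+|y|^p)$, and $V(y)/u(y)\to1$ as $y\to\infty$ in any closed subcone of $C^o\cup\{0\}$;
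\item if $V(y)>0$ and $g$ is bounded and continuous, then
\begin{equation*}
 n^{p/2}\,\EE^y\bigl[g(Y_n/\sqrt n);T^o>n\bigr]\to V(y)\rho(g),
\end{equation*}
where $\rho$ is a fixed positive multiple of the measure $u(v)e^{-|v|^2/2}dv$.
\end{enumerate}
\end{thm}

\section{Examples of application of Theorems~\ref{thm:alg} and~\ref{thm:dalg}}

We use Niven's theorem \cite{Ni56} in the following form: if $r^2\in[0,1)$ is rational, then $\arccos(-r)\in\pi\QQ$ only for $r^2\in\{0,\frac14,\frac12,\frac34\}$. The canonical basis of $\RR^d$ is denoted by $(e_i)$.

\subsection{Centered models in the octant}
The models of Table~\ref{tab} have uniform weights and zero drift, so that $G=\{0\}$ and $\theta_*=0$. The last column applies to $Q$, and to $\phi_\theta$ for almost every $\theta$.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|c|c|l|}
\hline
Steps & $r_{12}^2$ & $r_{23}^2$ & Conclusion\\ \hline
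$\pm e_i$ & $0$ & $0$ & transcendental\\ \hline
$-e_i,\ (1,1,1)$ & $1/4$ & $1/4$ & transcendental\\ \hline
$\pm e_i,\ \pm(1,1,0),\ \pm(0,1,1)$ & $1/6$ & $1/6$ & differentially transcendental\\ \hline
$\pm e_i,\ \pm(2,1,0),\ \pm(0,1,1)$ & $4/15$ & $1/6$ & differentially transcendental\\ \hline
\end{tabular}
\smallskip
\caption{Four octant models}
\label{tab}
\end{table}

\subsection{Kreweras walks with a large step}
Take the steps $-e_1,\dots,-e_d$ and $(a_1,\dots,a_d)$ in the orthant, with $d\geq3$ and positive integers $a_i$. Fix three coordinates, and tilt the walk so that its drift lies in the relative interior of the face where they vanish. For these coordinates, $r_{ij}^2=b_ib_j$ with $b_i=a_i/(a_i+1)\in[\frac12,1)$.

If the three angles are in $\pi\QQ$, then the three numbers $4b_ib_j$ belong to $\{1,2,3\}$, and their product is a square. So they are $(1,1,1)$, $(1,2,2)$ or $(1,3,3)$. The value $1$ forces two of the $b_i$ to equal $\frac12$, and the last two cases would then make the third one at least $1$. Hence \ref{A5} holds, and the model is differentially transcendental, unless all the $a_i$ equal $1$.

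\subsection{A moving angle}
When $d\geq4$, the point $\theta_*$ can move, and \ref{A5} often requires no arithmetic. In $\ZZ_+^4$, take the steps $\pm e_i$, $\pm(1,1,1,0)$, $(1,1,0,1)$ and $(-1,-1,0,1)$ with uniform weights. For $\theta_*=(0,0,0,\log w)$ with $w\geq1$, the drift is a positive multiple of $e_4$. One finds $r_{12}=\frac{1+w}{2+w}$ and $r_{13}>0$. Thus \ref{A5} holds for all but countably many $w$.

\subsection{A pyramid with four facets}
Consider the simple walk on $\ZZ^3$ in $K=\{|y_1|\leq2y_3,\ |y_2|\leq2y_3\}$. For $\ell_1=2y_3-y_1$, $\ell_2=2y_3-y_2$ and $\ell_3=2y_3+y_1$, we get $r_{12}=\frac45$ and $r_{13}=\frac35$. So $\phi_\theta$ is differentially transcendental for almost every $\theta$.

\section{Proof of Theorems~\ref{thm:alg} and~\ref{thm:dalg}}

\subsection{Sketch of the proof}
\label{sec:sketch}
For $\theta\in\CC^d$ and $|z|<1/L(\Re\theta)$, set
\begin{equation*}
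 \Phi(\theta,z)=\sum_{n\geq0}z^n\,\EE^x\bigl[e^{\sclr{\theta}{S_n-x}};\tau>n\bigr].
\end{equation*}
The coefficients are entire in $\theta$, and $\phi_\theta(z)=\Phi(\theta,z/L(\theta))$ for real $\theta$.

Let $G$ and $\theta_*$ be as above, and write $\PP_*$ for the law of the $\theta_*$-tilted walk. Since $\cM\neq\emptyset$, its covariance is non-degenerate. We can therefore choose a linear map $\Pi:\RR^d\to\RR^3$, with kernel the span of $G$, such that $Y_n=\Pi S_n$ has identity covariance under $\PP_*$. This walk is centered, because $m(\theta_*)\in G$.

The image $C=\Pi K$ is a pyramid of $\RR^3$ containing no line. Its facets $C_i=\Pi K_i$ are indexed by $I=\{i:K_i\supset G\}$, and their inner unit normals satisfy $\sclr{n_i}{n_j}=r_{ij}$. For $i\notin I$ we have $\ell_i(m(\theta_*))>0$. Let $u$ and $p$ be the r\'eduite of $C$ and its degree. As $C$ is strictly smaller than a half-space, $p>1$. Fix an integer $N>p+1$ and define
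\begin{equation}
\label{eq:H}
 H(\xi,\lambda)=\int_C u(v)\Bigl(\lambda+\sclr{\xi}{v}+\frac{|v|^2}{2}\Bigr)^{-N-5/2}dv .
\end{equation}
This function is holomorphic on the convex domain $\{\Re\lambda>|\Re\xi|^2/2\}$ of $\CC^3\times\CC$. It is a Laplace transform of Brownian motion started at the apex of $C$.

If one of the theorems fails, then all the series $\Phi(\theta,\cdot)$ satisfy equations of one fixed order and degree. Such a bound survives limits (Lemma~\ref{lem:classes}). Zooming in on the point $(\theta_*,1/L(\theta_*))$ transfers it to the primitives of $H$ (Lemma~\ref{lem:transfer}). Two monodromy computations then give the contradictions. Lemma~\ref{lem:log} finds a loop that adds the same non-zero function at each turn, which is impossible for an algebraic function. Lemma~\ref{lem:edge} produces families of branches with arbitrarily many parameters, which is impossible for the solutions of one differential equation.

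The use of a change of measure followed by Theorem~\ref{thm:DW} is as in \cite{BRS14,Du14}. Links between generating functions and Brownian Laplace transforms were studied in the plane in \cite{CFR20}.

\subsection{Equations of bounded complexity}
For $r\geq0$ and $D\geq1$, let $\cE(r,D)$ be the class of functions $f(\lambda)$, holomorphic on some domain, that satisfy $P(\lambda,f,\dots,f^{(r)})=0$ for a non-zero complex polynomial $P$ of total degree at most $D$. The algebraic functions are those of the classes $\cE(0,D)$. Let $\cE_N(r,D)$ be the class of functions, holomorphic on a disc or a half-plane, all of whose $N$-fold primitives belong to $\cE(r,D)$.

\begin{lem}
\label{lem:classes}
\begin{enumerate}[label=\textup{(\roman*)}]
\item There is a non-zero polynomial $W=W_{r,D}$ such that $f\in\cE(r,D)$ if and only if $W(\lambda,f,\dots,f^{(R)})=0$, where $R$ depends on $r$ and $D$ only.
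\item If $f\in\cE(r,D)$ on a disc, then $f^{(N)}\in\cE_N(r,ND)$.
\item The classes $\cE(r,D)$ and $\cE_N(r,D)$ are stable under affine changes of the variable, multiplication by constants, analytic continuation and locally uniform limits.
\end{enumerate}
\end{lem}

\begin{proof}
Membership in $\cE(r,D)$ means that the monomials of degree at most $D$ in $\lambda,f,\dots,f^{(r)}$ are linearly dependent over $\CC$. This holds if and only if their Wronskian vanishes, and the Wronskian is the polynomial $W$. It is non-zero because some functions, such as Euler's $\Gamma$, belong to no class.

For (ii), an $N$-fold primitive of $f^{(N)}$ is $f+T$, with $T$ a polynomial of degree less than $N$. Subtracting $T^{(j)}(\lambda)$ from the variable standing for $f^{(j)}$ is an invertible substitution, and it multiplies total degrees by at most $N$.

The first three assertions of (iii) are clear. The last one follows from (i), since primitives with prescribed initial data converge together with their derivatives.
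\end{proof}

\subsection{From the walk to Brownian motion}
The next lemma adapts Theorem~\ref{thm:DW} to a closed cone and to a drift on a face. It is proved in Appendix~\ref{app}.

\begin{lem}
\label{lem:limit}
Assume \ref{A1}--\ref{A4}. For every $x\in K$ there is $\kappa(x)>0$ such that, for all bounded continuous $g$,
\begin{equation*}
 n^{p/2}\,\EE_*^x\bigl[g(Y_n/\sqrt n);\tau>n\bigr]\to\kappa(x)\rho(g).
\end{equation*}
\end{lem}

\begin{lem}
\label{lem:transfer}
If $\Phi(\theta,\cdot)\in\cE(r,D)$ for all $\theta\in\CC^d$, then $H(\xi,\cdot)\in\cE_N(r,ND)$ for all $\xi\in\RR^3$.
\end{lem}

\begin{proof}
Fix $\xi\in\RR^3$ and, for $\epsilon>0$, put
\begin{equation*}
 f_\epsilon(\lambda)=\Phi\Bigl(\theta_*+i\epsilon\Pi^{\mathsf T}\xi,\frac{1-\epsilon^2\lambda}{L(\theta_*)}\Bigr)=\sum_{n\geq0}(1-\epsilon^2\lambda)^n\,\EE_*^x\bigl[e^{i\epsilon\sclr{\xi}{Y_n-Y_0}};\tau>n\bigr].
\end{equation*}
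This function belongs to $\cE(r,D)$ on the disc $|1-\epsilon^2\lambda|<1$, and these discs exhaust the half-plane $\Re\lambda>0$. We have
\begin{equation*}
 (-1)^N\epsilon^{2-p}f_\epsilon^{(N)}(\lambda)=\epsilon^2\sum_{n\geq N}\frac{\epsilon^{2N}n!}{(n-N)!}(1-\epsilon^2\lambda)^{n-N}\epsilon^{-p}\,\EE_*^x\bigl[e^{i\epsilon\sclr{\xi}{Y_n-Y_0}};\tau>n\bigr].
\end{equation*}
View this as a Riemann sum in $s=\epsilon^2n$. By Lemma~\ref{lem:limit}, the summand is at most $c\,s^{N-p/2}e^{-\delta s}$ for some $\delta>0$, uniformly for $\lambda$ in a compact set and $\epsilon$ small. The same lemma gives its limit. Hence the left-hand side converges locally uniformly to a positive multiple of
\begin{equation*}
 \int_0^\infty s^{N-p/2}e^{-\lambda s}\int_C e^{i\sqrt s\sclr{\xi}{y}}u(y)e^{-|y|^2/2}\,dy\,ds=\Gamma(N+\tfrac52)\,H(-i\xi,\lambda),
\end{equation*}
where the equality comes from the substitution $y=\sqrt s\,v$. By Lemma~\ref{lem:classes}, $H(\xi,\cdot)\in\cE_N(r,ND)$ for all $\xi\in i\RR^3$.

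Now fix $\lambda_0>0$, and take the $N$-fold primitive of $H(\xi,\cdot)$ with given initial data at $\lambda_0$. It is holomorphic in $(\xi,\lambda)$ for $|\Re\xi|^2<2\lambda_0$ and $\lambda$ near $\lambda_0$. It is annihilated by $W_{r,ND}$ when $\xi\in i\RR^3$, hence for all such $\xi$. Since $\lambda_0$ and the initial data are arbitrary, the lemma follows.
\end{proof}

\subsection{A logarithm in the monodromy}

\begin{lem}
\label{lem:log}
Let $\xi\in\RR^3$ satisfy $\sclr{\xi}{v}>0$ for all $v\in C\setminus\{0\}$. Then no $N$-fold primitive of $H(\xi,\cdot)$ is algebraic.
\end{lem}

Such a $\xi$ exists because $C$ contains no line.

\begin{proof}
We first write $H(\xi,\cdot)$ as a Stieltjes transform. Put $\gamma=p+\frac12$. Using the integral for $\Gamma$ and the substitution $y=sv$ in \eqref{eq:H}, we get, for $\lambda>0$,
\begin{equation*}
 \Gamma(N+\tfrac52)H(\xi,\lambda)=\int_0^\infty s^Ne^{-\lambda s}\int_Cu(y)e^{-\sclr{\xi}{y}}\,s^{-\gamma-1}e^{-|y|^2/(2s)}\,dy\,ds .
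\end{equation*}
The normalized Bessel function $J(w)=\sum_{k\geq0}\frac{(-w)^k}{k!\,\Gamma(\gamma+1+k)}$ is bounded on $[0,\infty)$ \cite[9.1.62]{AS64}. Termwise integration gives
\begin{equation*}
 s^{-\gamma-1}e^{-|y|^2/(2s)}=\int_0^\infty e^{-s\omega}\omega^\gamma J(\omega|y|^2/2)\,d\omega .
\end{equation*}
As $N>\gamma$, Fubini's theorem yields
\begin{equation}
\label{eq:stieltjes}
 \Gamma(N+\tfrac52)H(\xi,\lambda)=N!\int_0^\infty\frac{\chi(\omega)\,d\omega}{(\lambda+\omega)^{N+1}},
\end{equation}
where
\begin{equation*}
 \chi(\omega)=\omega^\gamma\int_Cu(y)e^{-\sclr{\xi}{y}}J(\omega|y|^2/2)\,dy .
\end{equation*}

We compute $\chi$ in polar coordinates. For $v$ in $\Sigma=C\cap\mathbb S^2$, the number $w(v)=\sclr{\xi}{v}^2/2$ stays in a compact interval $[w_1,w_2]\subset(0,\infty)$. We integrate the series $J$ termwise in the radial variable and use $\Gamma(p+3+2k)=4^k\,\Gamma(p+3)(\frac{p+3}2)_k(\frac{p+4}2)_k$. For $0<\omega<w_1$, this gives $\chi(\omega)=\omega^\gamma E(-\omega)$, with
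\begin{equation*}
 E(\lambda)=\frac{\Gamma(p+3)}{\Gamma(p+\frac32)}\int_\Sigma F\Bigl(\frac{\lambda}{w(v)}\Bigr)\frac{u(v)\,dv}{\sclr{\xi}{v}^{p+3}},\qquad F(z)={}_2F_1\Bigl(\frac{p+3}2,\frac{p+4}2;p+\frac32;z\Bigr).
\end{equation*}
The function $E$ is holomorphic for $|\lambda|<w_1$.

Let $f$ be an $N$-fold primitive of $H(\xi,\cdot)$, and fix $\omega_0\in(0,w_1)$. By \eqref{eq:stieltjes}, $f$ is a non-zero multiple of $\int_0^{\omega_0}\chi(\omega)(\lambda+\omega)^{-1}d\omega$, plus a function holomorphic on $\CC\setminus(-\infty,-\omega_0]$. Hence $f$ continues across $(-\omega_0,0)$ from above and from below, and the two continuations differ by a non-zero multiple of $\chi(-\lambda)$. If $f$ were algebraic, then so would be $\chi(-\lambda)$. Continuing inside the punctured disc $0<|\lambda|<w_1$, we would find that $\lambda^\gamma E(\lambda)$ is algebraic near the interval $(0,w_1)$.

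We show that this function has infinitely many branches. The third parameter of $F$ is the sum of the first two, minus $2$. By \cite[15.3.12]{AS64}, the difference $F(z)-B(z)\log(1-z)$ is meromorphic at $z=1$, where
\begin{equation*}
 B(z)=-\frac{\Gamma(p+\frac32)}{2\,\Gamma(\frac{p-1}2)\Gamma(\frac p2)}\;{}_2F_1\Bigl(\frac{p+3}2,\frac{p+4}2;3;1-z\Bigr).
\end{equation*}
The function $B$ is holomorphic for $\Re z>0$. Since $p>1$, it is negative on $(0,1)$. Moreover, $F$ continues along every path in $\{\Re z>0\}\setminus\{1\}$, and each positive turn around $1$ adds $2\pi iB$ to it.

Let $\lambda$ run along a circle in the right half-plane that passes through some $\lambda_0\in(0,w_1)$ and surrounds $[w_1,w_2]$. For every $v\in\Sigma$, the point $\lambda/w(v)$ turns once around $1$, while $\lambda^\gamma$ is unchanged. After $k$ turns, the value $E(\lambda_0)$ has increased by
\begin{equation*}
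 2\pi ik\,\frac{\Gamma(p+3)}{\Gamma(p+\frac32)}\int_\Sigma B\Bigl(\frac{\lambda_0}{w(v)}\Bigr)\frac{u(v)\,dv}{\sclr{\xi}{v}^{p+3}} .
\end{equation*}
The integral is negative, so these values are pairwise distinct.
\end{proof}

\subsection{Turning around an irrational edge}
Assume now \ref{A5}. Then $C_1\cap C_2$ is an edge of $C$, with dihedral angle $\beta\notin\pi\QQ$. Let $a$ be the unit vector on this edge. Write $A=C_3$ for the third facet and $n=n_3$ for its inner normal. An edge lies in exactly two facets, so $\sclr{a}{n}>0$. The condition $(r_{13},r_{23})\neq(0,0)$ says that $n$ is not parallel to $a$.

We decompose points of $\RR^3$ as $y=y'+\sigma n$, with $y'\perp n$. Let $h=\partial_\sigma u$ be the inner normal derivative of $u$ on the relative interior of $A$. By \eqref{eq:ubound}, $0\leq h(v)\leq c|v|^{p-1}$. The first step is to replace $H$ by the Newton potential of the density $h$. Let $\mathbb B=\{|y|<2\}$.

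\begin{lem}
\label{lem:potential}
Assume that $H(\xi,\cdot)\in\cE_N(r,D)$ for all $\xi\in\RR^3$. Then there are a real-analytic function $\Psi$ on $\mathbb B\setminus A$ and a non-zero polynomial $P$ such that:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\Psi$ continues analytically across the relative interior of $A$, from $\{\sigma<0\}$ into $C$, where it becomes $\Psi+u$;
\item $\Psi$ satisfies
\begin{equation}
\label{eq:ADE}
 P\bigl(y;\Psi,\partial_\sigma\Psi,\dots,\partial_\sigma^R\Psi\bigr)=0 .
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
Take $\xi=-y'+Mn$ with $M\geq1$. Since $C\subset\{\sigma\geq0\}$, the integral \eqref{eq:H} is holomorphic for $\Re\lambda>|y'|^2/2$. Put $\Lambda=\lambda-\sclr{y'}{v'}+|v'|^2/2$. The substitution $v=v'+(s/M)n$ gives
\begin{equation*}
 M^2H(\xi,\lambda)=\int_{n^\perp}\int_0^\infty M\,u\Bigl(v'+\frac sMn\Bigr)\Bigl(\Lambda+s+\frac{s^2}{2M^2}\Bigr)^{-N-5/2}ds\,dv' .
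\end{equation*}
As $M\to\infty$, the factor $Mu(v'+\frac sMn)$ tends to $s\,h(v')\mathbf 1_A(v')$ almost everywhere. By \eqref{eq:ubound}, the integrand is at most $c(1+|v'|^2+s)^{p-N-5/2}$, locally uniformly in $\lambda$, and this bound is integrable. So $M^2H$ converges to a positive multiple of
\begin{equation*}
 H_A(y',\lambda)=\int_Ah(v')\,\Lambda^{-N-1/2}\,dv' .
\end{equation*}
By Lemma~\ref{lem:classes}, $H_A(y',\cdot)\in\cE_N(r,D)$ for every $y'$.

Now let $y=y'+\sigma n$ with $\sigma>0$, and take $\lambda=|y|^2/2$. Then $\Lambda=|y-v'|^2/2$, and at fixed $y'$ we have $\partial_\lambda=\sigma^{-1}\partial_\sigma$. In particular, $\partial_\lambda^N|y-v'|^{-1}$ is a non-zero multiple of $\Lambda^{-N-1/2}$. Define
\begin{equation*}
 \Psi(y)=\frac1{4\pi}\int_{A\cap\{|v'|\leq3\}}\frac{h(v')\,dv'}{|y-v'|}+\frac1{4\pi}\int_{A\cap\{|v'|>3\}}h(v')\,\mathcal R(y,v')\,dv',
\end{equation*}
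where $\mathcal R(y,v')$ is $|y-v'|^{-1}$ minus its Taylor polynomial of degree $N-1$ in the variable $\sigma^2$ at $0$. The integral form of the remainder shows that $\mathcal R=O(|v'|^{-2N-1})$ and that the second integral is analytic in all of $\mathbb B$.

In $\mathbb B$, the first term has distributional Laplacian $-h\,\delta_A$, where $\delta_A$ is the area measure on $A$. Near a point of the relative interior of $A$, the function $u$, which is zero outside $C$, has Laplacian $h\,\delta_A$. By Weyl's lemma, $\Psi+u$ is analytic there. This proves (i).

For each $y'$, the function $\lambda\mapsto\Psi$ is an $N$-fold primitive of a multiple of $H_A(y',\cdot)$. It is therefore annihilated by $W_{r,D}$. We substitute $\lambda=|y|^2/2$ and $\partial_\lambda=\sigma^{-1}\partial_\sigma$, and clear the denominators. For $\sigma\neq0$, the derivatives in $\lambda$ and those in $\sigma$ are related by an invertible triangular matrix, so the resulting polynomial $P$ is non-zero. Thus \eqref{eq:ADE} holds for $\sigma>0$, and then on the connected set $\mathbb B\setminus A$.
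\end{proof}

\begin{lem}
\label{lem:edge}
Under \ref{A5}, there is no pair $(r,D)$ such that $H(\xi,\cdot)\in\cE_N(r,D)$ for all $\xi\in\RR^3$.
\end{lem}

\begin{proof}
Suppose there is one, and let $\Psi$ and $P$ be as in Lemma~\ref{lem:potential}. Call \emph{solution} any analytic germ that satisfies \eqref{eq:ADE}. The continuation of a solution along a path is again a solution.

Take cylindrical coordinates $(\varrho,\varphi,\zeta)$ around the axis $\RR a$, such that $a$ has $\zeta=1$ and $C=\{0\leq\varphi\leq\beta\}$ near $a$. Let $U=\{0<\varrho<\delta,\ |\zeta-1|<\delta\}$, with $\delta$ so small that $U\subset\mathbb B\setminus A$. Let $\widetilde U$ be its universal cover, on which $\varphi$ ranges over $\RR$. By repeated Schwarz reflection, $u$ extends from $\{0<\varphi<\beta\}$ to a bounded harmonic function $\widetilde u$ on $\widetilde U$, which is odd and $2\beta$-periodic in $\varphi$. In the same way, $u$ continues across the relative interior of any facet, and along every path that stays near a non-zero point of an edge and avoids this edge. For $\alpha\in\RR$, put
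\begin{equation*}
 u_\alpha(\varrho,\varphi,\zeta)=\widetilde u(\varrho,\varphi+\alpha,\zeta).
\end{equation*}
This function is jointly analytic in $\alpha$ and in the point, and $2\beta$-periodic in $\alpha$.

\smallskip
\emph{Step 1: for all $k\geq0$ and $\alpha_1,\dots,\alpha_k\in\RR$, the function $\Psi+u_{\alpha_1}+\dots+u_{\alpha_k}$ is a solution on $\widetilde U$.}

The case $k=0$ is \eqref{eq:ADE}. Assume the statement for some $k$. Let $b$ be the unit vector on one of the two edges of $A$. The open segment $(a,b)$ lies in $C^o$, or in the relative interior of a facet other than $A$. Fix a point $y_0\in(a,b)\cap U$, lifted to $\widetilde U$ with $\varphi\in[0,\beta]$.

We claim that, for all $\alpha$ in some interval $(0,\alpha_0)$, the germ of $u_\alpha$ at $y_0$ continues along $[y_0,b]$, endpoint included. This amounts to continuing $u$ along the image of $[y_0,b]$ under the rotation of angle $\alpha$ around $\RR a$. Choose $y_1\in(y_0,b)$ close to $b$. For small $\alpha$, the image of $[y_0,y_1]$ lies in a neighborhood of $[y_0,y_1]$ on which $u$ has an analytic extension. The image of $[y_1,b]$ stays near $b$, and it avoids the edge through $b$, because its angular coordinate differs from that of $b$ by $\alpha$. This proves the claim.

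Fix $\alpha_1,\dots,\alpha_k\in(0,\alpha_0)$ and consider the following loop. Go from $y_0$ along the segment to a point very close to $b$. Turn once around the edge through $b$ on a small circle, leaving $C$ through the other facet of this edge and coming back through $A$. Then return to $y_0$ along the segment. If the circle is small enough, the claim shows that each $u_{\alpha_i}$ is unchanged. The loop crosses $A$ exactly once, from $\{\sigma<0\}$, and afterwards stays in $C$, away from the edges. By Lemma~\ref{lem:potential}(i), it turns $\Psi$ into $\Psi+u_0$. Hence
\begin{equation*}
 \Psi+u_0+u_{\alpha_1}+\dots+u_{\alpha_k}
\end{equation*}
is a solution for $\alpha_i\in(0,\alpha_0)$. By analyticity in the $\alpha_i$, it is a solution for all real $\alpha_i$.

Now turn $j$ times around the axis $\RR a$ inside $U$. This leaves $\Psi$ unchanged and adds $2\pi j$ to every index. As the $\alpha_i$ are arbitrary, $\Psi+u_{2\pi j}+\sum_iu_{\alpha_i}$ is a solution for all $j\in\ZZ$ and all real $\alpha_i$. Since $\beta\notin\pi\QQ$, the group $2\pi\ZZ+2\beta\ZZ$ is dense in $\RR$. The statement for $k+1$ follows by periodicity and continuity.

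\smallskip
\emph{Step 2: the Fourier series of $\widetilde u$ in $\varphi$ is finite.}

Write $\mathbf j f=(f,\partial_\sigma f,\dots,\partial_\sigma^Rf)$. Let $y\in\widetilde U$ be a point where the polynomial $P(y;\cdot)$ is non-zero; such points are dense. By Step~1, this polynomial vanishes at $\mathbf j\Psi(y)$ plus any combination of the vectors $\mathbf ju_\alpha(y)$ with non-negative integer coefficients. If these vectors spanned $\RR^{R+1}$, then $P(y;\cdot)$ would vanish on an affine image of $\ZZ_+^{R+1}$ of full dimension, hence identically. So they lie in a hyperplane.

Put $\nu=\pi/\beta$ and
\begin{equation*}
 w_k=\frac1{2\beta}\int_0^{2\beta}u_\alpha\,e^{-ik\nu\alpha}\,d\alpha,\qquad k\in\ZZ .
\end{equation*}
The vectors $\mathbf jw_k(y)$ lie in the complexification of the same hyperplane. Therefore the Wronskian in $\sigma$ of any $R+1$ of the functions $w_k$ vanishes on $\widetilde U$.

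Each $w_k$ is harmonic, bounded and homogeneous of degree $p$. If $\psi$ denotes the angle between $y$ and $a$, then $w_k=|y|^pg_k(\psi)e^{ik\nu\varphi}$, where $g_k$ is a solution, bounded near $\psi=0$, of Legendre's equation
\begin{equation*}
 g''+\cot\psi\;g'+\Bigl(p(p+1)-\frac{k^2\nu^2}{\sin^2\psi}\Bigr)g=0 .
\end{equation*}
So $g_k$ extends analytically to $(0,\pi)$. The exponents at $0$ are $\pm k\nu$. Hence, for $k\geq1$, either $g_k=0$ or $g_k(\psi)\sim c_k\psi^{k\nu}$ with $c_k\neq0$.

Since $n$ is not parallel to $a$, the points $a+tn$ belong to $U$ for small $t>0$, and $\varphi$ is constant along this segment. There the non-zero $w_k$ with $k\geq1$ have the distinct orders $t^{k\nu}$ as $t\to0$. They are thus linearly independent analytic functions of $t$, and the Wronskian of any finite number of them is not identically zero. It follows that at most $R$ of them are non-zero. As $w_{-k}=\overline{w_k}$, the Fourier series $\widetilde u=\sum_kw_k$ is finite.

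\smallskip
\emph{Step 3: contradiction.}

By Step~2, $u$ agrees on $C^o$ with a function $\widehat u$ that continues along every path in $\RR^3\setminus\RR a$. Let $s$ be the reflection in the plane of $A$. The vector $a$ is neither orthogonal nor parallel to $n$, so $s(a)\notin\RR a$. Choose $v$ in the relative interior of $A$, outside the plane spanned by $a$ and $s(a)$. Then $[v,s(a)]$ avoids $\RR a$, and $\widehat u$ continues along this segment, endpoint included.

Near $v$ we have $\widehat u=-\widehat u\circ s$, because $u$ vanishes on $A$. So $u$ continues along $[v,a]$, endpoint included. The open segment $(v,a)$ lies in $C^o$. Hence the restriction of $u$ to $C^o$ extends harmonically to a ball centered at $a$. This extension vanishes on two planes meeting at the angle $\beta$, so it is odd under both reflections. It is therefore invariant under the rotation of angle $2\beta$ around $\RR a$, and by density under all rotations around this axis. Since it vanishes on a plane containing the axis, it is zero. This contradicts $u>0$ in $C^o$.
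\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorems~\ref{thm:alg} and~\ref{thm:dalg}]
Let $D\geq1$. Take $r=0$ for Theorem~\ref{thm:alg}, and any $r\geq0$ for Theorem~\ref{thm:dalg}. Expand
\begin{equation*}
 W_{r,D}\bigl(z,\Phi(\theta,z),\dots,\partial_z^R\Phi(\theta,z)\bigr)=\sum_{j\geq0}c_j(\theta)z^j .
\end{equation*}
The $c_j$ are entire functions. If they all vanished identically, then $\Phi(\theta,\cdot)$ would belong to $\cE(r,D)$ for all $\theta\in\CC^d$. Lemma~\ref{lem:transfer} would then contradict Lemma~\ref{lem:log} in the first case, and Lemma~\ref{lem:edge} in the second. So some $c_j$ is non-zero, and it vanishes at every real $\theta$ for which $\phi_\theta\in\cE(r,D)$. There are countably many pairs $(r,D)$, so the exceptional set is thin.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:lattice}]
Normalize the weights so that they sum to $1$; this only rescales $t$. Hypotheses \ref{A1}, \ref{A2} and \ref{A4} hold. For each $i$, some step has a positive $i$th coordinate, and this step is used. So some walk in the orthant ends with a positive $i$th coordinate. Concatenating $d$ such walks gives \ref{A3}.

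For the starting point $0$, we have $\Phi(\theta,t)=Q(e^{\theta_1},\dots,e^{\theta_d};t)$. A non-trivial equation for $Q$ with polynomial coefficients specializes to a non-trivial equation for $\Phi(\theta,\cdot)$, for almost every real $\theta$. This is excluded by Theorem~\ref{thm:alg} for an algebraic equation, and by Theorem~\ref{thm:dalg} for a differential one.
\end{proof}

\appendix

\section{Walks with drift on a face and proof of Lemma~\ref{lem:limit}}
\label{app}

All probabilities below refer to the tilted walk, and we drop the star. Hypothesis \ref{A3} still holds, since $\mu$ and $\mu_{\theta_*}$ are equivalent. So there are $k_0\geq1$ and a closed ball $B_0\subset K^o$ with $\PP^0(\tau>k_0,S_{k_0}\in B_0)>0$. As $K$ is a convex cone,
\begin{equation}
\label{eq:access}
 \PP^0(\tau>jk_0,\ S_{jk_0}\in jB_0)>0\qquad\text{for all }j\geq1 .
\end{equation}
Projecting \eqref{eq:access} by $\Pi$ and using Theorem~\ref{thm:DW}(i)--(ii), we see that $V>0$ on $C^o$. By (iii), $V(y+v)\geq V(y)$ for $v\in C$. We extend $V$ by zero outside $C^o$.

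Let $T$ be the exit time of $(Y_n)$ from the closed cone $C$, and fix $v_0\in C^o$. It is enough to treat non-negative bounded Lipschitz test functions $g$. We write $g_n=g(Y_n/\sqrt n)$.

\subsection{The closed cone}
We first prove that
\begin{equation}
\label{eq:uniform}
 \PP^y(T>n)\leq c\,(1+|y|)^pn^{-p/2},\qquad y\in C,\ n\geq1 .
\end{equation}
By Theorem~\ref{thm:DW}(iii), $\PP^{v_0}(T^o>j^2,\ Y_{j^2}\in jv_0+C)\geq c'j^{-p}$ for all large $j$, with $c'>0$. Choose such a $j$, of order $1+|y|$, for which $jv_0-y\in C^o$. A path from $y$ that stays in $C$, translated to start in $jv_0+C$, stays in $C^o$. The Markov property then gives
\begin{equation*}
 c'j^{-p}\,\PP^y(T>n)\leq\PP^{v_0}(T^o>j^2+n)\leq c\,n^{-p/2},
\end{equation*}
which is \eqref{eq:uniform}.

For $y\in C$, let $V^+(y)=\lim_{\delta\downarrow0}V(y+\delta v_0)$. We now prove that
\begin{equation}
\label{eq:closed}
 n^{p/2}\,\EE^y[g_n;T>n]\to V^+(y)\rho(g).
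\end{equation}
As $\delta\downarrow0$, the events $\{Y_k+\delta v_0\in C^o\text{ for all }k\leq n\}$ decrease to $\{T>n\}$. By (iii), the upper limit in \eqref{eq:closed} is therefore at most $V^+(y)\rho(g)$. By (i), (ii) and dominated convergence, we also have $V^+(y)=\EE^y[V^+(Y_l);T>l]$ for all $l$.

The Markov property at time $l$ and Fatou's lemma show that the lower limit in \eqref{eq:closed} is at least $\EE^y[V(Y_l);T>l]\,\rho(g)$. It remains to check that
\begin{equation}
\label{eq:gap}
 \EE^y\bigl[(V^+-V)(Y_l);T>l\bigr]\leq\EE^{y+v_0}\bigl[V(Y_l)-V(Y_l-v_0);T^o>l\bigr]
\end{equation}
tends to $0$ as $l\to\infty$. Under $\PP^{y+v_0}$, conditionally on $T^o>l$, the variable
\begin{equation*}
 Z_l=l^{-p/2}\bigl(V(Y_l)-V(Y_l-v_0)\bigr)
\end{equation*}
tends to $0$ in probability, by (ii) and (iii). Cutting the path into dyadic blocks and using independence, we get
\begin{equation*}
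 \bigl\|Y_l\mathbf 1_{T^o>l}\bigr\|_{2p}\leq\|Y_1\|_{2p}+\sum_{2^j<l}\bigl\|Y_{2^{j+1}\wedge l}-Y_{2^j}\bigr\|_{2p}\,\PP^{y+v_0}(T^o>2^j)^{1/(2p)}=O(l^{1/4}).
\end{equation*}
Since $\PP^{y+v_0}(T^o>l)$ is of exact order $l^{-p/2}$, this bound and (ii) show that $Z_l$ is bounded in $L^2$ under the conditional law. So its conditional mean tends to $0$, and so does \eqref{eq:gap}. This proves \eqref{eq:closed}.

\subsection{The remaining facets}
If every facet contains $G$, then $\tau=T$, and \eqref{eq:closed} proves the lemma with $\kappa(x)=V^+(\Pi x)$. This constant is positive by \eqref{eq:access}, (ii) and the harmonicity of $V^+$.

Otherwise, let $A_k$ be the event that $\ell_i(S_k)<0$ for some $i\notin I$, and put $\Delta(x)=\min_{i\notin I}\ell_i(x)$. These forms have positive drift, so Chernoff's bound gives $\PP^x(A_k)\leq c\,e^{-4\eta(k+\Delta(x))}$ for some $\eta>0$.

If $T>n$ and $l<\tau\leq n$, then $A_k$ occurs for some $k\in(l,n]$. For $k\leq n/2$, the Markov property and \eqref{eq:uniform} give
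\begin{equation*}
 \PP^x(A_k,\ T>n)\leq c\,n^{-p/2}\,\EE^x\bigl[(1+|Y_k|)^p;A_k\bigr].
\end{equation*}
For $k>n/2$, the same probability is at most $c\,n^{-p/2}k^{p/2}\,\PP^x(A_k)$. Using the Cauchy--Schwarz inequality and summing over $k$, we obtain
\begin{equation}
\label{eq:late}
 n^{p/2}\,\PP^x(T>n,\ l<\tau\leq n)\leq c\,(1+|x|)^pe^{-\eta(l+\Delta(x))}.
\end{equation}
For fixed $l$, it follows from \eqref{eq:uniform}, \eqref{eq:closed} and dominated convergence that
\begin{equation*}
 n^{p/2}\,\EE^x[g_n;\ \tau>l,\ T>n]\to\EE^x[V^+(Y_l);\tau>l]\,\rho(g).
\end{equation*}
Letting $l\to\infty$ and using \eqref{eq:late}, we get the convergence stated in Lemma~\ref{lem:limit}, with $\kappa(x)=\lim_l\EE^x[V^+(Y_l);\tau>l]$.

It remains to see that $\kappa(x)>0$. Taking $l=0$ in \eqref{eq:late} gives, for $y\in K$,
\begin{equation*}
 \kappa(y)\geq V^+(\Pi y)-c\,(1+|y|)^pe^{-\eta\Delta(y)}.
\end{equation*}
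For $y\in x+jB_0$ and $j$ large, $V^+(\Pi y)$ is of order $j^p$ and $\Delta(y)$ is of order $j$, uniformly in $y$. So $\kappa>0$ on $x+jB_0$ for large $j$. By the Markov property and Fatou's lemma, $\kappa(x)\geq\EE^x[\kappa(S_{jk_0});\tau>jk_0]$, and this is positive by \eqref{eq:access}. \qed

\begin{thebibliography}{99}

\bibitem{AS64} M. Abramowitz and I. A. Stegun (1964). \emph{Handbook of Mathematical Functions.} National Bureau of Standards

\bibitem{BN78} O. Barndorff-Nielsen (1978). \emph{Information and Exponential Families in Statistical Theory.} Wiley

\bibitem{BBR21} O. Bernardi, M. Bousquet-M\'elou and K. Raschel (2021). Counting quadrant walks via Tutte's invariant method. \emph{Comb. Theory} \textbf{1}

\bibitem{BPRT20} B. Bogosel, V. Perrollaz, K. Raschel and A. Trotignon (2020). 3D positive lattice walks and spherical triangles. \emph{J. Combin. Theory Ser. A} \textbf{172} 105189

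\bibitem{BBKM16} A. Bostan, M. Bousquet-M\'elou, M. Kauers and S. Melczer (2016). On 3-dimensional lattice walks confined to the positive octant. \emph{Ann. Comb.} \textbf{20} 661--704

\bibitem{BCHKP17} A. Bostan, F. Chyzak, M. van Hoeij, M. Kauers and L. Pech (2017). Hypergeometric expressions for generating functions of walks with small steps in the quarter plane. \emph{European J. Combin.} \textbf{61} 242--275

\bibitem{BK10} A. Bostan and M. Kauers (2010). The complete generating function for Gessel walks is algebraic. \emph{Proc. Amer. Math. Soc.} \textbf{138} 3063--3078

\bibitem{BRS14} A. Bostan, K. Raschel and B. Salvy (2014). Non-D-finite excursions in the quarter plane. \emph{J. Combin. Theory Ser. A} \textbf{121} 45--63

\bibitem{BM10} M. Bousquet-M\'elou and M. Mishna (2010). Walks with small steps in the quarter plane. \emph{Contemp. Math.} \textbf{520} 1--39

\bibitem{CFR20} F. Chapon, \'E. Fusy and K. Raschel (2020). Polyharmonic functions and random processes in cones. arXiv:2001.07149

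\bibitem{DW15} D. Denisov and V. Wachtel (2015). Random walks in cones. \emph{Ann. Probab.} \textbf{43} 992--1044

\bibitem{DW19} D. Denisov and V. Wachtel (2019). Alternative constructions of a harmonic function for a random walk in a cone. \emph{Electron. J. Probab.} \textbf{24} no.~92 (numbering as in arXiv:1805.01437)

\bibitem{DH21} T. Dreyfus and C. Hardouin (2021). Length derivative of the generating function of walks confined in the quarter plane. \emph{Confluentes Math.} \textbf{13} 39--92

\bibitem{DHRS18} T. Dreyfus, C. Hardouin, J. Roques and M. F. Singer (2018). On the nature of the generating series of walks in the quarter plane. \emph{Invent. Math.} \textbf{213} 139--203

\bibitem{Du14} J. Duraj (2014). Random walks in cones: the case of nonzero drift. \emph{Stochastic Process. Appl.} \textbf{124} 1503--1518

\bibitem{EHR25} A. Elvey Price, E. Humbert and K. Raschel (2025). On the finiteness of the group associated with weighted walks in multidimensional orthants. arXiv:2512.24027

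\bibitem{GR22} R. Garbit and K. Raschel (2022). The generating function of the survival probabilities in a cone is not rational. \emph{S\'em. Lothar. Combin.} \textbf{87B}

\bibitem{GR} R. Garbit and K. Raschel (2022). Random walks with drift inside a pyramid: convergence rate for the survival probability. arXiv:2211.16050

\bibitem{HJR} L. Hillairet, H. Jenne and K. Raschel (2021). Lattice walks confined to an octant in dimension 3: (non-)rationality of the second critical exponent. arXiv:2112.03567

\bibitem{Ni56} I. Niven (1956). \emph{Irrational Numbers.} Carus Mathematical Monographs \textbf{11}

\end{thebibliography}

\end{document}
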